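\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[margin=1.1in]{geometry}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{conjecture}[theorem]{Conjecture}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\F}{\mathbb F}
\newcommand{\HH}{\mathbb H}
\newcommand{\cO}{\mathcal O}
\newcommand{\SL}{\mathrm{SL}}
\newcommand{\one}{\mathbf 1}
\newcommand{\leg}[2]{\left(\frac{#1}{#2}\right)}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\Nm}{N}
\renewcommand{\le}{\leqslant}
\renewcommand{\ge}{\geqslant}

\title[The Wan--Xi theorems for CM elliptic curves]{Short proofs of the
Wan--Xi theorems on the Lang--Trotter conjecture for CM elliptic curves}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $E/\Q$ be a CM elliptic curve, and let $\pi_{E,r}(x)$ count the good
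primes up to $x$ with Frobenius trace $r\ne0$. We give short proofs of the
two main theorems of Wan and Xi:
\begin{itemize}
\item the unconditional upper bound for $\pi_{E,r}(x)$, with $7/2$ in place
of their factor $712/203$;
\item the asymptotic formula for $\pi_{E,r}(x)$ under the Hardy--Littlewood
conjecture, with the explicit constant for every $E$ and $r$.
\end{itemize}
The first proof uses no Kloosterman sums. The second uses no Gau{\ss} sums:
the constant comes from averaging characters along the line of elements of
trace $r$.
\end{abstract}

\maketitle

\section*{Notation}

\begin{itemize}
\item $p$ and $\ell$ are rational primes, $\omega=e^{2\pi i/3}$, and $[x]$
is the integer part of $x$.
\item $\one_S$ is $1$ if the statement $S$ is true and $0$ otherwise.
\item $\cO$ is the ring of integers of $\Q(\sqrt{-D})$, with norm $\Nm$ and
trace $\Tr$, and $w=|\cO^\times|$.
\item $\varepsilon>0$ is arbitrarily small and may change from line to line.
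Implied constants may depend on $E$, $r$ and $\varepsilon$.
\end{itemize}

\section{Background: the conjecture and the theorems}

\subsection{The Lang--Trotter conjecture}
For an elliptic curve $E/\Q$ and a prime $p$ of good reduction, put
$a_p=p+1-|E(\F_p)|$. Fix an integer $r\neq0$ and let
\[
\pi_{E,r}(x)=|\{p\le x:\ p\text{ good},\ a_p=r\}|.
\]
S.~Lang and H.~Trotter \cite{LT76} conjectured that $\pi_{E,r}(x)$ is
asymptotic to a constant times $\sqrt x/\log x$. When the constant is zero,
such a formula is understood to say that $\pi_{E,r}(x)$ is bounded.

Throughout, $E$ has complex multiplication by an order of $\Q(\sqrt{-D})$,
so that
\[
D\in\{1,2,3,7,11,19,43,67,163\}.
\]
The primes with $a_p=r$ are then values of a quadratic polynomial. The
resulting link with the Hardy--Littlewood conjecture (Conjecture~\ref{HL})
goes back to B.~Mazur \cite{Ma72} and to \cite{LT76}. Assuming that
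conjecture, H.~Qin found the constant for $D=3$, $r=\pm1$ \cite{Qi16} and for
$D=1$ \cite{Qi25}. D.~Wan and P.~Xi \cite{WX21} found it for all $E$ and $r$,
and proved an unconditional upper bound of the conjectured order. A.~Ray
\cite{Ra23} checked for twenty curves that their constant agrees with the one
defined by Galois images.

\subsection{The main results}
Call $r$ \emph{admissible} if
\begin{itemize}
\item $r$ is even, when $D=1$;
\item $r\equiv2\pmod 4$, when $D=2$;
\item $D\nmid r$, when $D\ge3$, and in addition $r$ is even when $D=7$.
\end{itemize}
For admissible $r$ put
\begin{equation}\label{h}
h_{D,r}=\frac{2}{(2,r)}\cdot\frac{\sqrt D}{\varphi(D)}
\prod_{\ell\nmid 2r}\Big(1-\frac{\leg{-D}{\ell}}{\ell-1}\Big),
\end{equation}
and put $h_{D,r}=0$ otherwise.

\begin{theorem}\label{upper}
Unconditionally, as $x\to\infty$,
\[
\pi_{E,r}(x)+\pi_{E,-r}(x)\le\frac72\,h_{D,r}\frac{\sqrt x}{\log x}+O(1).
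\]
\end{theorem}

\begin{theorem}\label{formula}
Under the Hardy--Littlewood conjecture,
\begin{equation}\label{asymp}
\pi_{E,r}(x)\sim\varpi_{E,r}\frac{\sqrt x}{\log x}.
\end{equation}
The constant $\varpi_{E,r}\ge0$ is given in closed form by Theorems~\ref{D1},
\ref{D3} and~\ref{Drest} if $r$ is admissible, and is zero otherwise. If it
is zero, then $\pi_{E,r}(x)=O(1)$ unconditionally.
\end{theorem}

Since $7/2<712/203$, Theorem~\ref{upper} contains \cite[Theorem 1.3]{WX21}.
Theorem~\ref{formula} is \cite[Theorem 1.4]{WX21} together with its explicit
forms \cite[Theorems 4.1, 5.1, 6.1, 6.2]{WX21}. Its proof does not use
Sections~\ref{s:cosets}--\ref{s:sieve}.

\subsection{Comparison with earlier work}
The argument is simpler than that of \cite{WX21} in four places.
\begin{itemize}
\item Wan and Xi evaluate quadratic, quartic and cubic character sums
separately, the last two through Gau{\ss} sums. Here one use of orthogonality
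(Lemma~\ref{key}) covers all nine fields.
\item They derive asymptotics for three families of auxiliary counting
functions. Here all the relevant progressions have the same
Hardy--Littlewood constant, and only their proportion has to be found
(Proposition~\ref{general}).
\item We expand the condition $a_p=r$ in characters before separating residue
classes. Each term then factors over primes, and the enumeration modulo $72$
for $D=3$ disappears.
\item Their upper bound quotes the level of distribution of R.~de la
Bret\`eche and S.~Drappeau \cite{BD20}, which rests on the spectral theory of
sums of Kloosterman sums. We prove a sufficient level directly. After
Cauchy's inequality, positivity lets us enlarge the range of summation to a
hyperbolic disc, where the spectral gap is enough.
\end{itemize}
Beyond basic CM theory, we quote the classical formulas for $a_p$ and the
reciprocity laws for Theorem~\ref{formula}, and the linear sieve and the
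spectral theorem with the Kim--Sarnak bound for Theorem~\ref{upper}. The
original proofs also depend on all of these.

Several ideas are borrowed. The count in Lemma~\ref{key} is the classical one
for Eisenstein sums of characters trivial on the prime field; see
\cite[Chapter 12]{BEW98}. The passage to residue classes appears in
\cite{Qi16,WX21}. It also appears in recent work of K.~Zhang, Y.~Zeng and
Y.~Wang \cite[\S9.2]{ZZW26}, who let $r$ vary under a different hypothesis
and express the constant by Galois groups. In Proposition~\ref{bilinear}, the
use of Cauchy's inequality follows H.~Iwaniec \cite{Iw78}, and the shifts are
van der Corput's device. The passage to points of the upper half-plane
follows W.~Duke, J.~Friedlander and H.~Iwaniec \cite{DFI95} and L.~Grimmelt
and J.~Merikoski \cite{GM25}, who also avoid Kloosterman sums. Longer bilinear
ranges for polynomials such as $t^2+1$ are proved in \cite{Me23,GM25}, so the
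interest of our proposition lies only in its short proof.

\section{Primes in quadratic progressions and the upper bound}

\subsection{The Hardy--Littlewood conjecture}
Let $F\in\Z[t]$ be an irreducible quadratic with leading coefficient $a>0$.
Let $\rho_F(k)$ be its number of roots modulo $k$, and let $\pi_F(x)$ count
the $t\ge1$ for which $F(t)$ is a prime not exceeding $x$. Conjecture~F of
\cite{HL23}, with its constant written as a single Euler product, is the
following.

\begin{conjecture}[Hardy--Littlewood]\label{HL}
If $F$ has no fixed prime divisor, then
\[
\pi_F(x)\sim C(F)\frac{\sqrt x}{\log x},\qquad
C(F)=\frac1{\sqrt a}\prod_\ell\frac{\ell-\rho_F(\ell)}{\ell-1}.
\]
\end{conjecture}

\subsection{The line of trace $r$}
If $D\le2$ and $r$ is odd, no element of $\cO$ has trace $r$. Otherwise the
elements of trace $r$ are
\[
z_t=z_0+t\sqrt{-D}\quad(t\in\Z),\qquad
z_0=\begin{cases}r/2,&2\mid r,\\ (r+\sqrt{-D})/2,&2\nmid r.\end{cases}
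\]
Their norms are the values of
\[
f(t)=\Nm z_t=\begin{cases}Dt^2+r^2/4,&2\mid r,\\
Dt(t+1)+(r^2+D)/4,&2\nmid r,\end{cases}
\]
a polynomial of discriminant $\Delta=-Dr^2$. Write $\rho=\rho_f$. With the
Kronecker symbol,
\begin{equation}\label{rho}
\rho(\ell)=1+\leg{\Delta}{\ell}\qquad(\ell\nmid D),
\end{equation}
while $f$ is constant modulo $D$. It follows that $f$ is defined and has no
fixed prime divisor exactly when $r$ is admissible. In that case the prime
dividing $D$, if any, contributes $D/\varphi(D)$ to $C(f)$. An odd prime
dividing $r$ contributes $1$, and for odd $D$ the prime $2$ contributes
$2/(2,r)$. Hence
\begin{equation}\label{Cf}
C(f)=h_{D,r}.
\end{equation}

By M.~Deuring's theorem \cite{De41}, a large prime $p$ with $a_p\ne0$ is the
norm of an element of $\cO$ of trace $a_p$. If $a_p=\pm r$, we may change the
sign of this element and conjugate it to obtain some $z_t$ with $t\ge1$. This
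proves both theorems for inadmissible $r$. \emph{From now on $r$ is
admissible}, and we have
\begin{equation}\label{tof}
\pi_{E,r}(x)+\pi_{E,-r}(x)\le\pi_f(x)+O(1).
\end{equation}

\subsection{Lattice points in congruence cosets}\label{s:cosets}
Let $\HH$ be the upper half-plane, with hyperbolic distance $d$ and
hyperbolic measure. A \emph{congruence coset} is a set $\gamma_0\Gamma$,
where $\gamma_0\in\SL_2(\Z)$ and $\Gamma$ is a congruence subgroup containing
$-1$.

We use two facts about $L^2(\Gamma\backslash\HH)$. First, integration over
discs of radius $L$ multiplies the spectral component of Laplace eigenvalue
$s(1-s)$ by $\int_{d(i,z)\le L}(\Im z)^s$; see \cite[Chapters 1 and 7]{Iw02}.
Second, on the orthogonal complement of the constants,
$|\Re s-\frac12|\le\frac7{64}$ by H.~Kim and P.~Sarnak \cite{KS03}. The next
lemma is a standard consequence.

\begin{lemma}\label{lattice}
Fix $\zeta\in\HH$ and let $L,Y\ge1$. There are a finitely supported function
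$\phi\ge0$ on $\SL_2(\Z)$ and a number $0<I\ll e^L$ such that
$\phi(\gamma)\ge1$ whenever $d(\zeta,\gamma(iY))\le L$, and
\[
\sum_{\gamma\in\gamma_0\Gamma}\phi(\gamma)
=\frac{I}{[\SL_2(\Z):\Gamma]}+O_\zeta\big(Y^{1/2}e^{39L/64}\big)
\]
uniformly over all congruence cosets.
\end{lemma}

\begin{proof}
Let $B(\xi)$ be the disc of radius $1$ about $\xi$. Its area $b$ exceeds $1$.
Let $\phi(\gamma)$ be the measure of the set of
$(z,z')\in B(\zeta)\times B(\gamma(iY))$ with $d(z,z')\le L+2$. Then
$\phi(\gamma)=b^2$ if $d(\zeta,\gamma(iY))\le L$.

Let $U_\xi$ be the sum over $\gamma\in\Gamma/\{\pm1\}$ of the indicator
functions of $B(\gamma\xi)$, and let $T$ be integration over discs of radius
$L+2$. Unfolding gives
\[
\sum_{\gamma\in\gamma_0\Gamma}\phi(\gamma)
=2\int_{\Gamma\backslash\HH}(TU_{iY})\,U_{\gamma_0^{-1}\zeta}.
\]
Each $U_\xi$ has integral $b$, and $\Gamma\backslash\HH$ has area
$\frac\pi3[\SL_2(\Z):\Gamma]$. So the constant functions give the main term,
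with $I$ equal to $6b^2/\pi$ times the area of a disc of radius $L+2$.

On the disc $d(i,x+iy)\le L+2$ we have $|\log y|\le L+2$ and $x^2\ll ye^L$.
Hence the norm of $T$ on the complement of the constants is
\[
\ll e^{L/2}\int_{|\log y|\le L+2}(y^{7/64}+y^{-7/64})\frac{dy}y
\ll e^{39L/64}.
\]
Finally,
$\|U_\xi\|^2=\int_{B(\xi)}U_\xi\ll|\{\gamma\in\SL_2(\Z):d(\xi,\gamma\xi)\le2\}|$.
This count depends only on the $\SL_2(\Z)$-orbit of $\xi$, so it is
$O_\zeta(1)$ for $\xi=\gamma_0^{-1}\zeta$. For $\xi=iY$ it is $O(Y)$, because
$2\cosh d(iY,\gamma(iY))
=\gamma_{11}^2+\gamma_{12}^2/Y^2+\gamma_{21}^2Y^2+\gamma_{22}^2$.
Cauchy's inequality now gives the error term.
\end{proof}

\subsection{A bilinear estimate}
For a large integer $X$ put
\[
R(k)=|\{1\le t\le X:k\mid f(t)\}|-X\frac{\rho(k)}k,\qquad
M=X^{199/200},\qquad N=X^{3/20}.
\]

\begin{proposition}\label{bilinear}
If $|\beta_n|\le1$, then, with $m$ and $n$ running over squarefree numbers,
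\[
\sum_{m\le M}\Big|\sum_{n\le N,\ (n,m)=1}\beta_nR(mn)\Big|
\ll X^{1-1/800+\varepsilon}.
\]
\end{proposition}

\begin{proof}
The values of $f$ are prime to $D$, so we may take $\beta_n$ to be supported
on squarefree $n\le N$ prime to $D$. As $|R(mn)|\le\rho(mn)\ll X^\varepsilon$,
the terms with $m\le M/N$ contribute $O(MX^\varepsilon)$. By dyadic
subdivision it is enough to bound the part $S$ with
\[
X/Y<m\le\min(2X/Y,M),\qquad\text{where}\quad1\le Y\le XN/M=X^{31/200}.
\]

\emph{Step 1: shifts.} Let $H=[X^{1/400}]$. For a positive definite integral
binary quadratic form $Q$ of discriminant $\Delta$, put
\[
W_j(Q)=\sum_{(n,Q(1,0))=1}\beta_n
\Big(\one_{n\mid Q(j,1)}-\frac{\rho(n)}n\Big),
\qquad W(Q)=\sum_{j=1}^HW_j(Q).
\]
To a pair $(m,t)$ with $m\mid f(t)$ attach the form
\[
Q_{m,t}(x,y)=Dm\,x^2+f'(t)\,xy+\frac{f(t)}m\,y^2.
\]
It has discriminant $\Delta$, determines $(m,t)$, and satisfies
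$Q_{m,t}(j,1)=f(t+jm)/m$. By definition,
\[
\sum_{t\le X,\ m\mid f(t)}W_0(Q_{m,t})
=\sum_{(n,m)=1}\beta_n\Big(R(mn)-\frac{\rho(n)}nR(m)\Big)
=\sum_{(n,m)=1}\beta_nR(mn)+O(X^\varepsilon).
\]
Replacing $W_0$ by $W_j$ with $j\le H$ shifts $t$ by $jm$. This adds or
removes at most $2H\rho(m)$ terms, each $O(X^\varepsilon)$ by the divisor
bound. Average over $j$ and apply Cauchy's inequality to the
$O(X^{1+\varepsilon})$ pairs $(m,t)$. We get
\[
S\ll\frac{X^{1/2+\varepsilon}}H\Big(\sum_{m,t}|W(Q_{m,t})|^2\Big)^{1/2}
+HMX^\varepsilon.
\]
Since $HM\le X^{1-1/400}$, it suffices to show that the sum in brackets is
$O(HX^{1+\varepsilon})$.

\emph{Step 2: enlarging to a disc.} The root $z_Q\in\HH$ of
$Q(z,1)=Az^2+Bz+C$ satisfies
\[
\cosh d(z_Q,iY)=\frac{AY+C/Y}{\sqrt{|\Delta|}},
\]
which is $O(X)$ for our forms $Q_{m,t}$. Every $Q$ equals $Q_0\circ\gamma$
with $\gamma\in\SL_2(\Z)$ and $Q_0$ one of finitely many reduced forms,
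primitive or not. Then $z_Q=\gamma^{-1}z_{Q_0}$. Fix $Q_0$, and take $\phi$
from Lemma~\ref{lattice} with $\zeta=z_{Q_0}$ and $L=\log X+O(1)$. It
suffices to prove that
\begin{equation}\label{goal}
\sum_\gamma\phi(\gamma)\Phi(\gamma)\ll HX^{1+\varepsilon},
\qquad\text{where}\quad\Phi(\gamma)=|W(Q_0\circ\gamma)|^2.
\end{equation}

\emph{Step 3: cosets.} Let $v\in\Z^2$ be primitive. Modulo $\ell$, the form
$Q_0$ vanishes identically or on at most two lines. Thus
$\{\gamma:\ell\mid Q_0(\gamma v)\}$ is either $\SL_2(\Z)$ or a disjoint union
of at most two left cosets of the stabilizer of the line $\F_\ell v$. A
nonempty intersection of congruence cosets is again one. Multiplying out the
conditions at the primes $\ell\mid n$, we therefore write $\Phi$ as a linear
combination of indicators of congruence cosets, and the absolute values of
the coefficients sum to $O(H^2N^2X^\varepsilon)$. Lemma~\ref{lattice} gives
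\[
\sum_\gamma\phi(\gamma)\Phi(\gamma)
\ll X\Phi_0+H^2N^2Y^{1/2}X^{39/64+\varepsilon},
\]
where $\Phi_0$ is the mean of $\Phi$ on $\SL_2(\Z/P\Z)$ and
$P=\prod_{\ell\le N}\ell$. The last term is $O(HX)$ because
$\frac1{400}+\frac3{10}+\frac{31}{400}+\frac{39}{64}<1$.

\emph{Step 4: the mean.} Multiplying $\gamma$ on the right by
$\left(\begin{smallmatrix}1&k\\0&1\end{smallmatrix}\right)$ keeps $Q(1,0)$
and replaces $Q(j,1)$ by $Q(j+k,1)$, where $Q=Q_0\circ\gamma$. It turns
$W(Q)$ into
\[
\sum_{(n,Q(1,0))=1}\beta_n\sum_\nu e_{n,\nu}(k),\qquad
e_{n,\nu}(k)=|\{1\le j\le H:j+k\equiv\nu\ (\mathrm{mod}\ n)\}|-\frac Hn.
\]
Here $\nu$ runs over the roots of $Q(\nu,1)$ modulo $n$. There are $\rho(n)$
of them by \eqref{rho}, since the leading coefficient is prime to $n$. The
mean of $e_{n,\nu}(k)e_{n',\nu'}(k)$ over $k$ modulo $P$ is
\[
\frac{|\{1\le j,j'\le H:\ j-j'\equiv\nu-\nu'\ (\mathrm{mod}\ (n,n'))\}|}
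{\operatorname{lcm}(n,n')}-\frac{H^2}{nn'}
\ll\frac H{\operatorname{lcm}(n,n')}.
\]
Summing over $n,n',\nu,\nu'$ and averaging over $\gamma$ gives
$\Phi_0\ll HX^\varepsilon$. This proves \eqref{goal}.
\end{proof}

\subsection{Proof of Theorem~\ref{upper}}\label{s:sieve}
By \eqref{rho}, \eqref{Cf} and Mertens' estimates,
\[
V(z):=\prod_{\ell<z}\Big(1-\frac{\rho(\ell)}\ell\Big)
=\frac{e^{-\gamma}\sqrt D\,h_{D,r}}{\log z}
\Big(1+O\Big(\frac1{\log z}\Big)\Big),
\]
where $\gamma$ now denotes Euler's constant. So Iwaniec's linear sieve with
bilinear remainder \cite{Iw80} applies (see also \cite{Iw78}). For
$z=(MN)^{1/2}$ large, it says that the number of $t\le X$ for which $f(t)$ has
no prime factor below $z$ is at most
\[
(e^\gamma+\varepsilon)XV(z)+O_\varepsilon\Big(\sup_{|\alpha_m|,|\beta_n|\le1}
\Big|\sum_{\substack{m\le M,\ n\le N\\ mn\text{ squarefree}}}
\alpha_m\beta_nR(mn)\Big|\Big).
\]
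Let $X$ be the largest integer with $f(X)\le x$. Then $X\sim\sqrt{x/D}$ and
$\log z\sim\frac{229}{800}\log x$. The remainder is negligible by
Proposition~\ref{bilinear}, as are the $O(\sqrt z)$ values of $t$ with
$f(t)<z$. Hence
\[
\pi_f(x)\le\Big(\frac{800}{229}+o(1)\Big)h_{D,r}\frac{\sqrt x}{\log x}.
\]
Since $800/229<7/2$, the theorem follows from \eqref{tof}.\qed

\section{Power residues and a formula for all nine fields}

\subsection{Frobenius traces}
An isogeny over $\Q$ does not change $a_p$, so we may assume that $E$ has CM
by $\cO$ \cite[Exercise 2.12]{Si94}. This fixes the $j$-invariant. Being a
twist of a fixed curve, $E$ is given for some integer $g\neq0$ by
\begin{align*}
y^2&=x^3-gx\quad(D=1),&y^2&=x(x^2-4gx+2g^2)\quad(D=2),\\
y^2&=x^3+g\quad(D=3),&y^2&=4x^3-A_Dg^2x+B_Dg^3\quad(D\ge7).
\end{align*}
The parameter $g$ is normalized as in \cite{WX21}:
\[
\begin{array}{c|cccccc}
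D&7&11&19&43&67&163\\\hline
A_D&35/4&88/3&152&80\cdot43&440\cdot67&53360\cdot163\\
B_D&-49/8&847/27&361&21\cdot43^2&217\cdot67^2&185801\cdot163^2
\end{array}
\]
Let $p$ be large. If $p$ is inert, then $a_p=0$. Otherwise $p=\Nm z$ with
$z\in\cO$, and $a_p=\Tr(\psi(z)z)$, where $\psi(z)$ is the unit
\begin{equation}\label{psi}
\psi(z)=\begin{cases}
u\,\overline{\leg g{uz}_4},&D=1,\\[3pt]
\leg gp(-1)^{[p/8]+(\Tr z-2)/4},&D=2,\\[3pt]
u\leg gp\leg{4g}{uz}_3,&D=3,\\[3pt]
\leg gp\leg{2\Tr z}D,&D\ge7.
\end{cases}
\end{equation}
Here $u$ is the unique unit with $uz\equiv1\pmod{2+2i}$ if $D=1$, and with
$uz\equiv1\pmod3$ if $D=3$. For $D=1,3$ see
\cite[Chapter 18, Theorems 4 and 5]{IR90}; we have written the conjugate
sextic symbol as a quadratic symbol times a cubic one. The case $D=2$ is due
to A.~R.~Rajwade \cite{Ra68}. For $D\ge7$ see B.~H.~Gross \cite{Gr80} and
H.~M.~Stark \cite{St96}.

In each case $\psi(z)z$ is the same for all associates of $z$, and
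$\psi(\bar z)=\overline{\psi(z)}$. Replacing $z$ by $\psi(z)z$ or its
conjugate, we see that for large $p$
\begin{equation}\label{criterion}
a_p=r\iff p=f(t)\text{ and }\psi(z_t)=1\text{ for some }t\ge1.
\end{equation}
This $t$ is unique, since $f$ is increasing on $t\ge1$.

\subsection{A character sum along the line}
Let $g_1$ be the largest positive divisor of $g$ prime to $2D$, and write
\[
g=(-1)^s\,2^\lambda(-D)^\mu G,\qquad G=\pm g_1\equiv1\pmod4,\qquad
s\in\{0,1\},
\]
with $\mu=0$ if $D\le2$. Following \cite{WX21}, put
\[
\Omega_j=\prod_{\ell^\nu\parallel g_1,\ \ell\nmid r,\ j\nmid\nu}
\frac{-1}{\ell-1-\leg{-D}\ell};
\]
in particular $\Omega_1=1$. Let $\chi$ be the conjugate of the $w$-th power
residue symbol modulo $g_1\cO$. Thus $\chi(z)$ is
\[
\overline{\leg z{g_1}_4}\quad(D=1),\qquad
\leg{\Nm z}{g_1}\leg z{g_1}_3\quad(D=3),\qquad
\leg{\Nm z}{g_1}\quad(D\ne1,3).
\]
Call a class $t$ modulo $q$ \emph{allowed} if $(f(t),q)=1$.

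\begin{lemma}\label{key}
For every integer $k$, the mean of $\chi(z_t)^k$ over the allowed classes
modulo $g_1$ is $\chi(\sqrt{-D})^k\,\Omega_{w/(k,w)}$.
\end{lemma}

\begin{proof}
By the Chinese remainder theorem we may assume $g_1=\ell^\nu$. The $w$-th
power residue symbol modulo $\ell\cO$ has order $w$. It is trivial on
$\F_\ell^\times$: if $\ell$ splits, its two factors are conjugate there, and
if $\ell$ is inert, then $\ell-1$ divides $(\ell^2-1)/w$. So $\chi^k$ is a
character of the group $(\cO/\ell)^\times/\F_\ell^\times$, which has order
$\ell-\leg{-D}\ell$. It is trivial exactly when $w\mid k\nu$, and then there
is nothing to prove.

The units of trace $0$ in $\cO/\ell$ form one class of this group, that of
$\sqrt{-D}$. This settles the case $\ell\mid r$. If $\ell\nmid r$, each of the
other $\ell-1-\leg{-D}\ell$ classes contains exactly one element of trace $r$.
By orthogonality, a nontrivial $\chi^k$ sums to $-\chi(\sqrt{-D})^k$ over
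these classes.
\end{proof}

\subsection{From Hardy--Littlewood to Lang--Trotter}
Put $q_0=72$ if $D=3$ and $q_0=8$ otherwise. Write $\langle\cdot\rangle$ for
the mean over the allowed classes modulo $q_0$.

\begin{proposition}\label{general}
Suppose that $\theta$ is a function from the allowed classes modulo $q_0$ to
$\cO^\times$ such that
\begin{equation}\label{theta}
\psi(z_t)=\theta(t)\,\frac{\chi(z_t)}{\chi(\sqrt{-D})}
\end{equation}
whenever $f(t)$ is a large prime. Then Conjecture~\ref{HL} implies
\eqref{asymp} with
\begin{equation}\label{master}
\varpi_{E,r}=\frac{h_{D,r}}w\sum_{k=0}^{w-1}
\langle\theta^k\rangle\,\Omega_{w/(k,w)}.
\end{equation}
If this number is zero, then $\pi_{E,r}(x)=O(1)$ unconditionally.
\end{proposition}

\begin{proof}
Let $\mathcal A$ be the set of allowed classes modulo $q=q_0g_1$, and let
$\mathcal B$ be the subset on which the right side of \eqref{theta} is $1$.
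Put $f_v(t)=f(qt+v)$. By \eqref{criterion},
\[
\pi_{E,r}(x)=\sum_{v\in\mathcal B}\pi_{f_v}(x)+O(1).
\]
For $v\in\mathcal A$, the polynomial $f_v$ has no root modulo $\ell$ if
$\ell\mid q$, and $\rho(\ell)$ roots otherwise. Therefore
\[
C(f_v)=\frac{C(f)}{q\prod_{\ell\mid q}(1-\rho(\ell)/\ell)}
=\frac{h_{D,r}}{|\mathcal A|}.
\]
Both assertions follow with $\varpi_{E,r}=h_{D,r}|\mathcal B|/|\mathcal A|$.
To find this ratio, use $\one_{u=1}=\frac1w\sum_{k=0}^{w-1}u^k$ for
$u\in\cO^\times$. Since $(q_0,g_1)=1$, the mean over $\mathcal A$ of the
$k$-th term factors, and Lemma~\ref{key} gives \eqref{master}.
\end{proof}

It remains to read off $\theta$ from the reciprocity laws and to average its
powers.

\subsection{The quadratic factor}
Let $\eta(n)=(-1)^{s(n-1)/2+\lambda(n^2-1)/8}$, a character modulo $8$. For a
large split prime $p$ we have $\leg{-D}p=1$, so quadratic reciprocity gives
\begin{equation}\label{quad}
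\leg gp=\eta(p)\leg p{g_1}.
\end{equation}

Suppose $D\ge3$ and let $t$ run over the allowed classes modulo $8$. If $r$
is odd, $t(t+1)$ takes each even value twice, so $f(t)$ is equidistributed
among the odd classes. If $2\parallel r$, then $t$ is even, and $f(t)$ is $1$
and $5$ equally often. If $4\mid r$, then $t$ is odd and $f(t)\equiv D+r$.
Hence
\begin{equation}\label{sigma}
\sigma:=\leg{2r}D\leg D{g_1}\langle\eta\circ f\rangle
=\leg{2r}D\leg D{g_1}\times\begin{cases}
\one_{2\mid s}\,\one_{2\mid\lambda},&2\nmid r,\\
\one_{2\mid\lambda},&2\parallel r,\\
(-1)^{s+\lambda r/4}\leg2D^\lambda,&4\mid r.
\end{cases}
\end{equation}

\section{Curves with CM by $\Q(\sqrt{-1})$}

\begin{theorem}\label{D1}
Let $D=1$ and $e=\lambda+2s$. Then Theorem~\ref{formula} holds with
\[
\varpi_{E,r}=\frac{h_{1,r}}4\times\begin{cases}
1+\one_{2\mid\lambda}\,\Omega_2
+2(-1)^{(r-2)/4}\leg2{g_1}\one_{4\mid e+2}\,\Omega_4,&2\parallel r,\\[3pt]
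1-(-1)^{\lambda r/4}\,\Omega_2+2\Re(i^{1+er/4})\,\Omega_4,&4\mid r.
\end{cases}
\]
\end{theorem}

\begin{proof}
Write $\pi=uz_t=a+bi$, so that $b$ is even and $a+b\equiv1\pmod4$. The quartic
reciprocity law and its supplements \cite[Chapter 9]{IR90} give
\[
\leg G\pi_4=\leg\pi{g_1}_4,\qquad\leg{-1}\pi_4=i^{-b},\qquad
\leg2\pi_4=i^{-b/2},\qquad\chi(i)=\leg2{g_1}.
\]
Thus $\psi(z_t)=u\,i^{eb/2}\chi(uz_t)$, and \eqref{theta} holds with
\[
\theta(t)=u\,i^{eb/2}\chi(iu).
\]

If $2\parallel r$, then $t$ is even, $u=(-1)^{(r-2)/4+t/2}$ and $b=ut$. Hence
\[
\theta(t)=c\,i^{(e+2)b/2},\qquad c=(-1)^{(r-2)/4}\leg2{g_1}.
\]
The map $t\mapsto b$ permutes the even classes modulo $8$, so
$\langle\theta^k\rangle=c^k\one_{4\mid k(e+2)}$.

If $4\mid r$, then $t$ is odd and $u=\pm i$, each sign occurring for one class
of $t$ modulo $4$. With the same sign $b=\pm r/2$, and $\chi(iu)=1$. Hence
$\theta(t)=i^{\pm(1+er/4)}$ and $\langle\theta^k\rangle=\Re(i^{k(1+er/4)})$.

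In both cases \eqref{master} gives the stated value.
\end{proof}

\section{Curves with CM by $\Q(\sqrt{-3})$}

Put $m=2^\lambda g_1$. Then $g$ is a cube in $\Q_3$ exactly when $3\mid\mu$
and $m\equiv\pm1\pmod9$. Define
\[
\tau=\one_{g\text{ is a cube in }\Q_3}\times
\begin{cases}1,&2\mid r,\\ \Re(\omega^{\lambda+2}),&2\nmid r.\end{cases}
\]

\begin{theorem}\label{D3}
Let $D=3$, and let $\sigma$ be given by \eqref{sigma}. Then
Theorem~\ref{formula} holds with
\[
\varpi_{E,r}=\frac{h_{3,r}}6
\big(1+\sigma\Omega_2+2\tau\Omega_3+2\sigma\tau\Omega_6\big).
\]
\end{theorem}

\begin{proof}
Write $z=z_t$ and $\pi=uz=a+b\omega\equiv1\pmod3$. For a rational integer $n$
prime to $3\pi$, the cubic reciprocity law and its supplements
\cite[Chapter 9]{IR90} give
\[
\leg n\pi_3=\leg\pi n_3,\qquad\leg3\pi_3=\omega^{b/3},\qquad
\leg\omega n_3=\omega^{(n^2-1)/3}.
\]
In particular $\leg u2_3=u^4$, so $u\leg4\pi_3=u^3\leg z2_3^2$. Also
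$u^3=\leg{2r}3$, because $z\equiv2r\pmod{\sqrt{-3}}$. Since
$\chi(\sqrt{-3})^2=\chi(-3)=1$, the cubic factor of $\chi(\sqrt{-3})$ is $1$
and $\chi(\sqrt{-3})=\leg3{g_1}$. So \eqref{psi} and \eqref{quad} give
\eqref{theta} with
\[
\theta(t)=\leg{2r}3\leg3{g_1}\cdot\eta(f(t))\leg{z_t}2_3^{\lambda+2}
\cdot\kappa(z_t),\qquad\kappa(z)=\leg um_3\omega^{\mu b/3}.
\]
The middle factor depends on $t$ modulo $8$ and the last on $t$ modulo $9$.
We average them separately.

\emph{Modulo $9$.} The map $z\mapsto(u,\pi)$ identifies $(\cO/9)^\times$ with
the product of $\cO^\times$ and the group of classes congruent to $1$ modulo
$3$. Hence $\kappa$ is a character with $\kappa^3=1$, and it is trivial
exactly when $g$ is a cube in $\Q_3$. It is always trivial on
$(\Z/9)^\times$, where $u=\pm1$ and $b=0$. Every unit of $\cO/9$ has trace
prime to $3$, so every class of $(\cO/9)^\times/(\Z/9)^\times$ contains
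exactly one element of trace $r$. For $3\nmid k$, the mean of $\kappa(z_t)^k$
is therefore $1$ if $g$ is a cube in $\Q_3$, and $0$ otherwise.

\emph{Modulo $8$.} The symbol $\leg{z_t}2_3$ is congruent to $z_t$ modulo $2$.
So it is $1$ for even $r$ and $\omega^{\pm1}$ for odd $r$. In the second case
$t\mapsto-1-t$ conjugates $z_t$ and fixes $f(t)$. In the mean of $\theta^k$
we may then replace $\leg{z_t}2_3^{k(\lambda+2)}$ by
$\Re(\omega^{k(\lambda+2)})$.

Thus $\langle\theta^k\rangle$ equals $1,\ \sigma\tau,\ \tau,\ \sigma,\ \tau,\
\sigma\tau$ for $k=0,\dots,5$, and \eqref{master} completes the proof.
\end{proof}

\section{The seven remaining fields}

\begin{theorem}\label{Drest}
Let $D\ne1,3$. Then Theorem~\ref{formula} holds with
\[
\varpi_{E,r}=\frac{h_{D,r}}2(1+\sigma\Omega_2),
\]
where $\sigma$ is given by \eqref{sigma} if $D\ge7$, and
\[
\sigma=\frac12(-1)^{s+\lambda+(r-2)(r+10)/32}\leg2{g_1}\qquad\text{if }D=2.
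\]
\end{theorem}

\begin{proof}
Here $w=2$ and $\chi(\sqrt{-D})=\leg D{g_1}$. By \eqref{psi} and \eqref{quad},
relation \eqref{theta} holds with
\[
\theta(t)=\leg D{g_1}\eta(f(t))\times\begin{cases}
\leg{2r}D,&D\ge7,\\ (-1)^{[f(t)/8]+(r-2)/4},&D=2.\end{cases}
\]
We need $\langle\theta\rangle=\sigma$. For $D\ge7$ this is \eqref{sigma}. For
$D=2$ and $t\equiv0,1,2,3\pmod4$ we have $f(t)-r^2/4\equiv0,2,8,2\pmod{16}$.
The two even classes cancel. On the odd classes
$\eta(f(t))=\eta(3)=(-1)^{s+\lambda}$ and $[f(t)/8]\equiv(r^2-4)/32\pmod2$,
which gives $\theta(t)=2\sigma$.
\end{proof}

This completes the proof of Theorem~\ref{formula}.

\section{Agreement with the constants of Wan and Xi}

In \cite{WX21} the factorization is $g=(-1)^\delta2^\lambda D^\mu g_1$, so
\[
s\equiv\delta+\mu+\frac{g_1-1}2\pmod2.
\]
With this substitution the formulas match as follows.
\begin{itemize}
\item For $D=2$ they are identical. For $D\ge7$, use
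$\leg D{g_1}=(-1)^{(g_1-1)/2}\leg{g_1}D$.
\item For $D=1$, use $2\cdot\one_{4\mid e+2}=1-(-1)^{s+\lambda/2}$ when
$\lambda$ is even, and
\[
2\Re(i^{1+er/4})=(-1)^{sr/4}\big(1-(-1)^{\lambda r/4}\big)
\Re(i^{1+\lambda r/4})\qquad(4\mid r).
\]
\item For $D=3$, in the notation of \cite[Theorem 5.1]{WX21}, we have
$\sigma=\varsigma_2\leg3{g_1}$ directly from \eqref{sigma}, and
$2\tau=\widehat\mu\varsigma_1$. To see the latter, put $c=(g_1^2-1)/3$. Then
$\leg\omega m_3=\omega^{\lambda+c}$, so $g$ is a cube in $\Q_3$ exactly when
$3$ divides $\mu$ and $\lambda+c$. Their factor $\widehat\mu$ is
$\frac23\one_{3\mid\mu}$, and their $\varsigma_1$ is
\begin{align*}
1+2\Re(\omega^{\lambda+c})&=3\cdot\one_{3\mid\lambda+c}&&(2\mid r),\\
\Re(\omega^{1-\lambda}+\omega^{1+c}+\omega^{2-\lambda+c})
&=3\cdot\one_{3\mid\lambda+c}\,\Re(\omega^{\lambda+2})&&(2\nmid r).
\end{align*}
\end{itemize}

\begin{thebibliography}{BEW98}

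\bibitem[BEW98]{BEW98} B. C. Berndt, R. J. Evans \& K. S. Williams,
\emph{Gauss and Jacobi Sums}, Wiley, 1998.

\bibitem[BD20]{BD20} R. de la Bret\`eche \& S. Drappeau, Niveau de
r\'epartition des polyn\^omes quadratiques et crible majorant pour les entiers
friables, \emph{J. Eur. Math. Soc.} \textbf{22} (2020), 1577--1624.

\bibitem[De41]{De41} M. Deuring, Die Typen der Multiplikatorenringe
elliptischer Funktionenk\"orper, \emph{Abh. Math. Sem. Hamburg} \textbf{14}
(1941), 197--272.

\bibitem[DFI95]{DFI95} W. Duke, J. B. Friedlander \& H. Iwaniec,
Equidistribution of roots of a quadratic congruence to prime moduli,
\emph{Ann. of Math.} \textbf{141} (1995), 423--441.

\bibitem[GM25]{GM25} L. Grimmelt \& J. Merikoski, On the greatest prime factor
and uniform equidistribution of quadratic polynomials, arXiv:2505.00493.

\bibitem[Gr80]{Gr80} B. H. Gross, \emph{Arithmetic on Elliptic Curves with
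Complex Multiplication}, Lecture Notes in Math. 776, Springer, 1980.

\bibitem[HL23]{HL23} G. H. Hardy \& J. E. Littlewood, Some problems of
``Partitio Numerorum'' III, \emph{Acta Math.} \textbf{44} (1923), 1--70.

\bibitem[IR90]{IR90} K. Ireland \& M. Rosen, \emph{A Classical Introduction to
Modern Number Theory}, 2nd ed., Springer, 1990.

\bibitem[Iw78]{Iw78} H. Iwaniec, Almost-primes represented by quadratic
polynomials, \emph{Invent. Math.} \textbf{47} (1978), 171--188.

\bibitem[Iw80]{Iw80} H. Iwaniec, A new form of the error term in the linear
sieve, \emph{Acta Arith.} \textbf{37} (1980), 307--320.

\bibitem[Iw02]{Iw02} H. Iwaniec, \emph{Spectral Methods of Automorphic Forms},
2nd ed., Amer. Math. Soc., 2002.

\bibitem[KS03]{KS03} H. Kim \& P. Sarnak, Refined estimates towards the
Ramanujan and Selberg conjectures, Appendix 2 to H. Kim,
\emph{J. Amer. Math. Soc.} \textbf{16} (2003), 139--183.

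\bibitem[LT76]{LT76} S. Lang \& H. Trotter, \emph{Frobenius Distributions in
$\mathrm{GL}_2$-Extensions}, Lecture Notes in Math. 504, Springer, 1976.

\bibitem[Ma72]{Ma72} B. Mazur, Rational points of abelian varieties with
values in towers of number fields, \emph{Invent. Math.} \textbf{18} (1972),
183--266.

\bibitem[Me23]{Me23} J. Merikoski, On the largest prime factor of $n^2+1$,
\emph{J. Eur. Math. Soc.} \textbf{25} (2023), 1253--1284.

\bibitem[Qi16]{Qi16} H. Qin, Anomalous primes of the elliptic curve
$E_D:y^2=x^3+D$, \emph{Proc. London Math. Soc.} \textbf{112} (2016), 415--453.

\bibitem[Qi25]{Qi25} H. Qin, The Lang--Trotter conjecture for the elliptic
curve $y^2=x^3+Dx$, \emph{Sci. China Math.} \textbf{68} (2025), 2285--2312.

\bibitem[Ra68]{Ra68} A. R. Rajwade, Arithmetic on curves with complex
multiplication by $\sqrt{-2}$, \emph{Proc. Cambridge Philos. Soc.} \textbf{64}
(1968), 659--672.

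\bibitem[Ra23]{Ra23} A. Ray, On the constants of the Lang--Trotter conjecture
for CM elliptic curves, arXiv:2309.09938.

\bibitem[Si94]{Si94} J. H. Silverman, \emph{Advanced Topics in the Arithmetic
of Elliptic Curves}, Springer, 1994.

\bibitem[St96]{St96} H. M. Stark, Counting points on CM elliptic curves,
\emph{Rocky Mountain J. Math.} \textbf{26} (1996), 1115--1138.

\bibitem[WX21]{WX21} D. Wan \& P. Xi, \emph{Lang--Trotter Conjecture for CM
Elliptic Curves}, arXiv:2109.14256, version dated October 2025.

\bibitem[ZZW26]{ZZW26} K. Zhang, Y. Zeng \& Y. Wang, The local--global
reflection conjecture, I, arXiv:2612.24952.

\end{thebibliography}

\end{document}
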